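# LARGE DEVIATIONS AND LAWS OF THE ITERATED LOGARITHM FOR THE SELF-INTERSECTION LOCAL TIMES OF FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

We determine the logarithmic upper tails of the $p$-fold self-intersection local time of a $d$-dimensional fractional Brownian motion when $Hd<1$, and of its renormalized self-intersection local time when $1\le Hd<3/2$. This proves two conjectures of Chen, Li, Rosiński and Shao. We also obtain the laws of the iterated logarithm at zero and at infinity.

**1. Introduction.** Let $B(t)$ be a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$. Thus $B(0)=0$, and the coordinates of $B$ are independent, continuous, centered Gaussian processes whose increments over $[s,t]$ have variance $|t-s|^{2H}$. Fix an integer $p\ge2$ and put

$$\kappa=Hd,\qquad \rho=\kappa(p-1).$$

Our standing assumption is

$$\rho<p. \tag{1.1}$$

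With $g_\varepsilon(x)=(2\pi\varepsilon)^{-d/2}e^{-|x|^2/(2\varepsilon)}$, define

$$L_t^\varepsilon(x)=\int_0^t g_\varepsilon(B(s)-x)\,ds,\qquad I_t^\varepsilon=\int_{\mathbb R^d}[L_t^\varepsilon(x)]^p\,dx .$$

We consider two situations in which the regularization can be removed. The first is

$$\kappa<1. \tag{1.2}$$

Here $B$ has a jointly continuous local time $L_t(x)$ (Pitt [16]), and the $p$-fold self-intersection local time is

$$I_t=\int_{\mathbb R^d}L_t^p(x)\,dx .$$

The second is

$$p=2\quad\text{and}\quad 1\le\kappa<3/2. \tag{1.3}$$

Now $\mathbb EI_t^\varepsilon$ diverges as $\varepsilon\to0^+$. By the work of Rosen [17] for $d=2$ and of Hu and Nualart [9] in general, the centered variables

$$\gamma_t^\varepsilon=\iint_{0<s<u<t}\big[g_\varepsilon(B(u)-B(s))-\mathbb Eg_\varepsilon(B(u)-B(s))\big]\,ds\,du \tag{1.4}$$

converge in $L^2$. The limit $\gamma_t$ is the renormalized self-intersection local time.

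Let $L_{1,t}^\varepsilon,\dots,L_{p,t}^\varepsilon$ be built from $p$ independent copies of $B$. Under (1.1),

$$\alpha_t^\varepsilon=\int_{\mathbb R^d}\prod_{j=1}^pL_{j,t}^\varepsilon(x)\,dx$$

converges in every $L^m$ to the mutual intersection local time $\alpha_t$; see [8]. By self-similarity,

$$I_t\overset d=t^{p-\rho}I_1,\qquad \gamma_t\overset d=t^{2-\kappa}\gamma_1,\qquad \alpha_t\overset d=t^{p-\rho}\alpha_1. \tag{1.5}$$

Chen, Li, Rosiński and Shao ([8], Theorem 2.4) proved that under (1.1) there is a constant $K=K(H,d,p)\in(0,\infty)$, for which they give explicit bounds, such that

$$\lim_{a\to\infty}a^{-1/\rho}\log\mathbb P\{\alpha_1\ge a\}=-K. \tag{1.6}$$

In Section 2 of [8] they conjectured that this constant also governs the self-intersections. Our first two theorems are their two conjectures.

THEOREM 1.1. *Under (1.2), for every integer $p\ge2$,*

$$\lim_{a\to\infty}a^{-1/\rho}\log\mathbb P\Big\{\int_{\mathbb R^d}L_1^p(x)\,dx\ge a\Big\}=-\frac1pK(H,d,p). \tag{1.7}$$

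THEOREM 1.2. *Under (1.3),*

$$\lim_{a\to\infty}a^{-1/\kappa}\log\mathbb P\{\gamma_1\ge a\}=-2^{1/\kappa-1}K(H,d,2). \tag{1.8}$$

Both come from a statement that holds in the whole range (1.1), including the cases covered by neither (1.2) nor (1.3).

THEOREM 1.3. *Under (1.1), for every $\lambda>0$,*

$$\begin{aligned}&\lim_{\varepsilon\to0^+}\liminf_{t\to\infty}\frac1t\log\mathbb P\{I_t^\varepsilon\ge\lambda t^p\}\\&\qquad=\lim_{\varepsilon\to0^+}\limsup_{t\to\infty}\frac1t\log\mathbb P\{I_t^\varepsilon\ge\lambda t^p\}=-\frac Kp\lambda^{1/\rho}.\end{aligned} \tag{1.9}$$

In the next theorem $\gamma_t$ is the continuous version, whose existence is shown in Section 6.

THEOREM 1.4. *Under (1.2) and (1.3), respectively,*

$$\limsup\frac{I_t}{t^{p-\rho}(\log|\log t|)^\rho}=\Big(\frac p{K(H,d,p)}\Big)^\rho\qquad a.s., \tag{1.10}$$

$$\limsup\frac{\gamma_t}{t^{2-\kappa}(\log|\log t|)^\kappa}=\frac12\Big(\frac2{K(H,d,2)}\Big)^\kappa\qquad a.s., \tag{1.11}$$

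*both as $t\to\infty$ and as $t\to0^+$.*

We also find the critical exponent and the critical constant for the exponential integrability of $\gamma_1$.

COROLLARY 1.5. *Assume (1.3) and let $\theta>0$. Then $\mathbb E\exp\{\theta|\gamma_1|^{1/\kappa}\}$ is finite for $\theta<2^{1/\kappa-1}K$ and infinite for $\theta>2^{1/\kappa-1}K$. If $Hd=1$, the partition function $\mathbb Ee^{\theta\gamma_1}$ is finite for $\theta<K$ and infinite for $\theta>K$. If $Hd>1$, it is infinite for every $\theta>0$.*

For Brownian motion, (1.7) is due to Chen and Li [7] and (1.8) to Bass and Chen [1]. See [2] for stable processes and [6] for an account of the Markovian theory. For $H\ne1/2$, the closest results we know are the following. In [8], Hölder's inequality and (1.6) give a lower bound for the exponential moments of $I_t^{1/p}$. Hu, Nualart and Song [10] proved $\mathbb EI_1^m\le C^m(m!)^\kappa$ for $p=2$ and $\kappa<1$, which gives the order of the tail in (1.7) but not the constant. They also obtained some exponential integrability for $\gamma_1$ from the Clark–Ocone formula.

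In the Markovian case, one solves the self-intersection and mutual intersection problems separately by the Feynman–Kac formula and then compares two variational expressions. We have no such expression for $K$, and we compare the two problems directly. Write

$$Z_t=\begin{cases}I_t,&\text{under (1.2)},\\ 2\gamma_t,&\text{under (1.3)}.\end{cases} \tag{1.12}$$

From now on, $n$ denotes an *even* positive integer. The main work is to prove that, for every $\delta>0$,

$$\lim_{\varepsilon\to0^+}\limsup_{n\to\infty}\frac1n\log\mathbb P\{|\alpha_n-\alpha_n^\varepsilon|\ge\delta n^p\}=-\infty \tag{1.13}$$

under (1.1), and that

$$\lim_{\varepsilon\to0^+}\limsup_{n\to\infty}\frac1n\log\mathbb P\{|Z_n-I_n^\varepsilon|\ge\delta n^p\}=-\infty \tag{1.14}$$

under either (1.2) or (1.3).

The key idea is taken from Chen's work [5] on additive Lévy processes (Lemmas 2.1, 4.2 and 4.3 there; see also [4]). In Fourier variables the moments have nonnegative integrands, and the past of the process contributes only a phase. Discarding the phase bounds the moments over a long interval by the moments over short blocks. In [5] the phase comes from the position at the start of a block. Here it carries the entire prediction of the block from the past, and it can be discarded just the same. A related Fourier comparison for Gaussian local times appears in Section 3.1 of [8].

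Once the local time is regularized, it has only polynomially many profiles up to a small error. Hence $p$ independent copies can be required to share one profile at no additional exponential cost. This accounts for the factor $1/p$ in (1.7) and (1.9).

In Section 2 we establish the moment inequalities, and deduce (1.13) and the case (1.2) of (1.14). Theorem 1.3 is proved in Section 3. Section 4 treats the case (1.3) of (1.14) by a martingale argument. In Section 5 we complete the proofs of Theorems 1.1 and 1.2 and Corollary 1.5, and in Section 6 we prove Theorem 1.4. The Appendix contains a lemma on Gaussian moments.

We write $\|\cdot\|_q$ for Lebesgue norms on Euclidean spaces, $\|X\|_{(m)}=(\mathbb E|X|^m)^{1/m}$, and $f^{\otimes m}(x_1,\dots,x_m)=f(x_1)\cdots f(x_m)$. The constant $C$ may change from line to line. It depends only on $H,d,p$ and on the auxiliary exponents that have been fixed.

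**2. Moment inequalities.** We use the representation of Mandelbrot and Van Ness [12]. Let $W$ be a two-sided Brownian motion and let $\mathcal F_t$ be generated by its increments before time $t$. Put $\varphi(u)=c_Hu^{H-1/2}$ for $u>0$ and $\varphi(u)=0$ for $u\le0$. For a suitable $c_H>0$,

$$B(t)=\int_{-\infty}^t[\varphi(t-r)-\varphi(-r)]\,dW(r).$$

Let $R(t)=\int_0^t\varphi(t-r)\,dW(r)$ be the Riemann–Liouville process. For each $s\ge0$,

$$B(s+u)=h_s(u)+R_s(u),\qquad u\ge0, \tag{2.1}$$

where $h_s$ is continuous and $\mathcal F_s$-measurable, and $R_s$ is a copy of $R$ independent of $\mathcal F_s$. If $X$ is either $B$ or $R$, then

$$\operatorname{Cov}(X(s+u)\mid\mathcal F_s)=c_0u^{2H}\,\mathrm{Id},\qquad c_0=c_H^2/(2H). \tag{2.2}$$

We say that a functional $F$ on $C([0,1];\mathbb R^N)$ is *of positive type* if

$$F(x)=\int\exp\Big\{i\sum_{j=1}^m\lambda_j\cdot x(s_j)\Big\}\,\nu(d\lambda\,ds)$$

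for some $m$ and some finite nonnegative measure $\nu$ on $(\mathbb R^N)^m\times[0,1]^m$. In the next lemma $B$ and $R$ have an arbitrary dimension $N$.

LEMMA 2.1. *Let $F$ be real and of positive type, and put $F_l=F(B(l-1+\cdot))$. For every $\theta>0$,*

$$\begin{aligned}&\sum_{k_1+\cdots+k_n=n}\frac{n!}{k_1!\cdots k_n!}\Big(\mathbb E\prod_{l=1}^n|F_l|^{k_l}\Big)^{1/2}\\&\qquad\le\frac{n!}{\theta^n}\Big[\sum_{k=0}^\infty\frac{\theta^k}{k!}\big(\mathbb EF^{2k}(R)\big)^{1/4}\Big]^n.\end{aligned} \tag{2.3}$$

PROOF. The power $F^{2k}$ is again of positive type; let $\nu$ be its measure. A centered Gaussian vector has a positive characteristic function. Therefore, for every deterministic continuous $h$,

$$\mathbb EF^{2k}(R+h)=\int e^{i\sum_j\lambda_j\cdot h(s_j)}\,\mathbb Ee^{i\sum_j\lambda_j\cdot R(s_j)}\,\nu(d\lambda\,ds)\le\mathbb EF^{2k}(R).$$

By (2.1) and the Cauchy–Schwarz inequality,

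$$\mathbb E\big[|F_l|^k\mid\mathcal F_{l-1}\big]\le\big(\mathbb EF^{2k}(R)\big)^{1/2}.$$

Since $F_l$ is $\mathcal F_l$-measurable, successive conditioning gives

$$\mathbb E\prod_{l=1}^n|F_l|^{k_l}\le\prod_{l=1}^n\big(\mathbb EF^{2k_l}(R)\big)^{1/2}.$$

Insert this into the left-hand side of (2.3), write $1=\theta^{-n}\prod_l\theta^{k_l}$, and drop the constraint on $k_1+\cdots+k_n$. □

LEMMA 2.2. *For every $\theta>0$ there is an $\varepsilon_0>0$ such that, for all $0<\eta<\varepsilon<\varepsilon_0$ and all $n$,*

$$\big\|\mathbb E(L_n^\eta-L_n^\varepsilon)^{\otimes n}\big\|_2\le(2n/\theta)^n\qquad\text{under (1.1)}, \tag{2.4}$$

$$\mathbb E\|L_n^\eta-L_n^\varepsilon\|_2^n\le(2n/\theta)^n\qquad\text{under (1.2)}. \tag{2.5}$$

PROOF. For an even, integrable $w\ge0$, put

$$Q_w(x,y)=(2\pi)^{-d}\int_{\mathbb R^d}w(\lambda)\int_0^1\!\!\int_0^1e^{i\lambda\cdot(x(s)-y(u))}\,ds\,du\,d\lambda .$$

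Both $(x,y)\mapsto Q_w(x,y)$ and $x\mapsto Q_w(x,x)$ are real and of positive type. We take

$$w(\lambda)=\big(e^{-\eta|\lambda|^2/2}-e^{-\varepsilon|\lambda|^2/2}\big)^2\le1-e^{-\varepsilon|\lambda|^2/2}. \tag{2.6}$$

Write $L_n^\eta-L_n^\varepsilon=\Delta_1+\cdots+\Delta_n$, where $\Delta_l$ is the contribution of the time interval $[l-1,l]$. Let $\Delta_l'$ be built from an independent copy $B'$ of $B$. By Parseval's identity,

$$\langle\Delta_l,\Delta_l'\rangle=Q_w\big(B(l-1+\cdot),B'(l-1+\cdot)\big),$$

and the same formula with $B$ in place of $B'$ gives $\|\Delta_l\|_2^2$. By the triangle inequality and independence,

$$\begin{aligned}\big\|\mathbb E(L_n^\eta-L_n^\varepsilon)^{\otimes n}\big\|_2&\le\sum_{l_1,\dots,l_n=1}^n\big\|\mathbb E(\Delta_{l_1}\otimes\cdots\otimes\Delta_{l_n})\big\|_2\\&=\sum_{l_1,\dots,l_n=1}^n\Big(\mathbb E\prod_{j=1}^n\langle\Delta_{l_j},\Delta_{l_j}'\rangle\Big)^{1/2}.\end{aligned}$$

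This is at most the left-hand side of (2.3), for the $2d$-dimensional process $(B,B')$ and $F(x,y)=Q_w(x,y)$. Likewise,

$$\mathbb E\|L_n^\eta-L_n^\varepsilon\|_2^n\le\sum_{l_1,\dots,l_n=1}^n\Big(\mathbb E\prod_{j=1}^n\|\Delta_{l_j}\|_2^2\Big)^{1/2},$$

which is the left-hand side of (2.3) for $F(x)=Q_w(x,x)$. In both cases it remains to show that the series in (2.3) is at most $2$ for small $\varepsilon$, uniformly in $\eta$.

For either choice of $F$,

$$\mathbb EF^k(R)=\int_{(\mathbb R^d)^k}\Phi_k(\lambda_1,\dots,\lambda_k)\prod_{j=1}^kw(\lambda_j)\,d\lambda_1\cdots d\lambda_k,$$

where $\Phi_k\ge0$ does not depend on $w$. If $w$ is replaced by $e^{-\eta|\lambda|^2}$, the integral becomes $\|\mathbb E(L_1^\eta)^{\otimes k}\|_2^2$ in the first case and $\mathbb E\|L_1^\eta\|_2^{2k}$ in the second, with $L_1^\eta$ built from the $d$-dimensional process $R$. Condition (1.1) implies $\kappa<2$. So Lemma A.1(a) in the first case, Lemma A.1(b) in the second, and monotone convergence give

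$$\|\Phi_k\|_1\le C^k(k!)^\kappa .$$

Return to the weight (2.6) and set $a_k(\varepsilon)=\sup_{0<\eta<\varepsilon}(\mathbb EF^{2k}(R))^{1/4}$. Then $a_k(\varepsilon)\le C^k(k!)^{\kappa/2}$. By dominated convergence, $a_k(\varepsilon)\to0$ as $\varepsilon\to0^+$ for each $k\ge1$. Since $\kappa<2$, a second application of dominated convergence gives $\sum_{k\ge0}\theta^ka_k(\varepsilon)/k!\to1$. □

We now prove (1.13). Let $\theta,\eta,\varepsilon$ be as in Lemma 2.2 and write

$$G^\varepsilon=\mathbb E(L_n^\varepsilon)^{\otimes n},\qquad D=\mathbb E(L_n^\eta-L_n^\varepsilon)^{\otimes n}.$$

By (1.1) we can fix a real $q>p$ with $\kappa(1-1/q)<1$. By Lemma A.1(a), the $L^p$ and $L^q$ norms of $G^\varepsilon$ and $G^\eta$ are at most $(Cn)^n$. The function $D$ is the convolution of $G^\eta$ with $(\delta_0-g_{\varepsilon-\eta})^{\otimes n}$, so $\|D\|_q\le2^n\|G^\eta\|_q$. Define $\vartheta\in(0,1]$ by $1/p=\vartheta/2+(1-\vartheta)/q$. Interpolating with (2.4), we get

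$$\|D\|_p\le(C\theta^{-\vartheta}n)^n.$$

We have $\alpha_n^\eta-\alpha_n^\varepsilon=T_1+\cdots+T_p$, where

$$T_j=\int_{\mathbb R^d}\Big(\prod_{l<j}L_{l,n}^\varepsilon\Big)(L_{j,n}^\eta-L_{j,n}^\varepsilon)\Big(\prod_{l>j}L_{l,n}^\eta\Big)\,dx .$$

Since $n$ is even, independence and Hölder's inequality give

$$\mathbb E|T_j|^n=\int_{(\mathbb R^d)^n}(G^\varepsilon)^{j-1}D\,(G^\eta)^{p-j}\le(C\theta^{-\vartheta}n^p)^n.$$

Letting $\eta\to0^+$, we obtain $\|\alpha_n-\alpha_n^\varepsilon\|_{(n)}\le C\theta^{-\vartheta}n^p$. The probability in (1.13) is therefore at most $(C\theta^{-\vartheta}/\delta)^n$ for $\varepsilon<\varepsilon_0$. As $\theta$ is arbitrary, (1.13) follows.

Next we prove (1.14) under (1.2). The function $L_n$ is continuous with compact support, so $L_n^\eta=g_\eta*L_n\to L_n$ in every $L^q$. By Fatou's lemma, (2.5) and Lemma A.1(b),

$$\mathbb E\|L_n-L_n^\varepsilon\|_2^n\le(2n/\theta)^n,\qquad\mathbb E\|L_n\|_q^n\le(Cn)^n\quad(q=p,\ p+1).$$

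Define $\vartheta$ as above with $q=p+1$. Since convolution with $g_\varepsilon$ contracts every $L^q$ norm,

$$|I_n-I_n^\varepsilon|\le p\,\|L_n\|_p^{p-1}\,\|L_n-L_n^\varepsilon\|_2^\vartheta\,\big(2\|L_n\|_{p+1}\big)^{1-\vartheta}.$$

The three exponents add up to $p$, so Hölder's inequality gives

$$\mathbb E|I_n-I_n^\varepsilon|^{n/p}\le(C\theta^{-\vartheta}n^p)^{n/p}.$$

Chebyshev's inequality now yields (1.14).

**3. Upper and lower bounds in (1.9).** Put $J(\lambda)=K\lambda^{1/\rho}$. By (1.5) and (1.6), $n^{-1}\log\mathbb P\{\alpha_n\ge\lambda n^p\}\to-J(\lambda)$. From (1.13) and the continuity of $J$,

$$\begin{aligned}&\lim_{\varepsilon\to0^+}\liminf_{n\to\infty}\frac1n\log\mathbb P\{\alpha_n^\varepsilon\ge\lambda n^p\}\\&\qquad=\lim_{\varepsilon\to0^+}\limsup_{n\to\infty}\frac1n\log\mathbb P\{\alpha_n^\varepsilon\ge\lambda n^p\}=-J(\lambda).\end{aligned} \tag{3.1}$$

By Young's inequality $I_t^\varepsilon$ is nonincreasing in $\varepsilon$, so the limits in $\varepsilon$ in (1.9) exist. It is also nondecreasing in $t$. Since $J$ is continuous, it suffices to prove (1.9) along $t=n$.

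The next lemma uses Maurey's sampling argument [15]. The underlying picture, in which an occupation measure is described by a few bumps at arbitrary locations, is the one behind the compactification of Mukherjee and Varadhan [14].

LEMMA 3.1. *Given $\varepsilon>0$ and $0<\delta<\lambda$, there is an $A<\infty$ such that, for all $n$,*

$$\mathbb P\{I_n^\varepsilon\ge\lambda n^p\}\le n^A\big[\mathbb P\{\alpha_n^\varepsilon\ge(\lambda-\delta)n^p\}\big]^{1/p}+\mathbb P\Big\{\max_{s\le n}|B(s)|>n^2\Big\}.$$

PROOF. Define $\sigma>0$ by $2p\sigma\|g_\varepsilon\|_p^{p-1}=\delta$. Let $\mu$ be a probability measure on $\{|x|\le n^2\}$, and let $\xi_1,\dots,\xi_k$ be independent with law $\mu$. The function

$$e=\frac1k\sum_{l=1}^kg_\varepsilon(\cdot-\xi_l)-g_\varepsilon*\mu$$

satisfies $\|e\|_\infty\le g_\varepsilon(0)$ and $\mathbb E\|e\|_2^2\le\|g_\varepsilon\|_2^2/k$. Hence some realization has

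$$\|e\|_p^p\le g_\varepsilon(0)^{p-2}\|g_\varepsilon\|_2^2/k.$$

Moving each $\xi_l$ to a nearest point of $k^{-1}\mathbb Z^d$ changes $e$ by at most $\sqrt d\,\|\nabla g_\varepsilon\|_p/k$ in $L^p$. Fix $k$, independently of $n$ and $\mu$, so that the total error is less than $\sigma$. Counting the possible grid points, we see that all the functions $g_\varepsilon*\mu$ are covered by at most $n^A$ deterministic balls of radius $\sigma$ in $L^p$.

On the event $\{\max_{s\le n}|B(s)|\le n^2\}$, the function $f=L_n^\varepsilon/n$ lies in one of these balls. Fix a ball $U$ and put $f_j=L_{j,n}^\varepsilon/n$. If all the $f_j$ lie in $U$ and $\|f_1\|_p^p\ge\lambda$, then

$$\int f_1\cdots f_p\ge\int f_1^p-\|g_\varepsilon\|_p^{p-1}\sum_{j=2}^p\|f_j-f_1\|_p\ge\lambda-\delta,$$

where we used $\|f_j\|_p\le\|g_\varepsilon\|_p$. By independence,

$$\big[\mathbb P\{f\in U,\ \|f\|_p^p\ge\lambda\}\big]^p\le\mathbb P\{\alpha_n^\varepsilon\ge(\lambda-\delta)n^p\}.$$

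Take $p$th roots and sum over $U$. □

By scaling and Fernique's theorem, the last probability in Lemma 3.1 is at most $Ce^{-n^2/C}$. Using (3.1) and letting $\delta\to0^+$, we obtain the upper bound in (1.9). By monotonicity in $\varepsilon$, this bound holds for each fixed $\varepsilon>0$:

$$\limsup_{n\to\infty}\frac1n\log\mathbb P\{I_n^\varepsilon\ge\lambda n^p\}\le-\frac1pJ(\lambda),\qquad\lambda>0. \tag{3.2}$$

We turn to the lower bound. For fixed $\varepsilon$, the independent variables

$$Y_j=J\big(n^{-p}\|L_{j,n}^\varepsilon\|_p^p\big),\qquad j=1,\dots,p,$$

are bounded uniformly in $n$. By (3.2), $\mathbb P\{Y_j\ge y\}\le e^{-ny/p+o(n)}$ for every $y>0$. Partitioning their range into finitely many short intervals gives $\mathbb Ee^{nY_j/p}\le e^{o(n)}$. Therefore,

$$\mathbb P\Big\{\frac1p\sum_{j=1}^pY_j\ge y\Big\}\le e^{-ny+o(n)},\qquad y>0. \tag{3.3}$$

Fix $\lambda'>\lambda$. The function

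$$\psi(y)=\frac1p\Big[y+(p-1)\Big(\frac{J(\lambda')^p}y\Big)^{1/(p-1)}\Big]$$

is strictly decreasing on $(0,J(\lambda')]$ and equals $J(\lambda')$ at the right endpoint. Hence $y_0=\psi(J(\lambda))>J(\lambda')$.

On the event $\{\alpha_n^\varepsilon\ge\lambda'n^p\}$, Hölder's inequality gives $Y_1\cdots Y_p\ge J(\lambda')^p$. Suppose in addition that $Y_l<J(\lambda)$ for some $l$. The arithmetic–geometric mean inequality, applied to the other $p-1$ variables, then gives

$$\frac1p\sum_{j=1}^pY_j\ge\psi(Y_l)\ge y_0.$$

Consequently, by (3.3),

$$\mathbb P\{\alpha_n^\varepsilon\ge\lambda'n^p\}\le\big[\mathbb P\{I_n^\varepsilon\ge\lambda n^p\}\big]^p+e^{-ny_0+o(n)}.$$

The number $y_0$ does not depend on $\varepsilon$. By (3.1), when $\varepsilon$ is small the last term is exponentially smaller than the left-hand side. Thus

$$\lim_{\varepsilon\to0^+}\liminf_{n\to\infty}\frac1n\log\mathbb P\{I_n^\varepsilon\ge\lambda n^p\}\ge-\frac1pJ(\lambda').$$

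Letting $\lambda'\downarrow\lambda$ completes the proof of Theorem 1.3.

**4. Proof of (1.14) under (1.3).** Assume (1.3). Then $d\ge2$, and so $2H\le\kappa<3/2$. Fix

$$0<\zeta<\min\{2H,\ 3/2-\kappa\}. \tag{4.1}$$

As in [10], we start from a stochastic integral representation. We bound the interaction between past and future by the maximum of the regularized local time. For the interaction within the future, we use the fact that $\nabla g_\varepsilon$ vanishes at the origin.

LEMMA 4.1. *For all $t,\tau>0$ and all integers $m\ge2$, with $\varepsilon=\tau^{2H}$,*

$$\|\gamma_t-\gamma_t^\varepsilon\|_{(m)}\le C\,t^{2-\kappa-\zeta}\,\tau^\zeta\,m^{\kappa+\zeta}. \tag{4.2}$$

PROOF. By scaling we may take $t=1$. By Fatou's lemma, it suffices to bound $\gamma_1^\eta-\gamma_1^\varepsilon$ uniformly in $0<\eta<\varepsilon$. For $0<s<u<1$ and $r<u$, put

$$\varphi_{s,u}(r)=\varphi(u-r)-\varphi(s-r),\qquad A_r=\int_{-\infty}^r\varphi_{s,u}\,dW,\qquad V_r=\int_r^u\varphi_{s,u}^2(z)\,dz .$$

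Then $\mathbb E[g_\varepsilon(B(u)-B(s))\mid\mathcal F_r]=g_{\varepsilon+V_r}(A_r)$. Itô's formula and the heat equation give

$$g_\varepsilon(B(u)-B(s))-\mathbb Eg_\varepsilon(B(u)-B(s))=\int_{-\infty}^u\varphi_{s,u}(r)\nabla g_{\varepsilon+V_r}(A_r)\cdot dW(r).$$

For fixed $\eta$ and $\varepsilon$ the gradients are bounded, and $\int\varphi_{s,u}^2\le1$. So the stochastic Fubini theorem gives $\gamma_1^\eta-\gamma_1^\varepsilon=\int_{-\infty}^1\Xi(r)\cdot dW(r)$, where

$$\Xi(r)=\iint_{0<s<u<1,\ u>r}\varphi_{s,u}(r)\,(\nabla g_{\eta+V_r}-\nabla g_{\varepsilon+V_r})(A_r)\,ds\,du .$$

A continuous martingale $N$ starting from zero satisfies $\|N_t\|_{(m)}\le2\sqrt m\,\|\langle N\rangle_t^{1/2}\|_{(m)}$ for $m\ge2$; see [3]. Together with Minkowski's inequality, this yields

$$\|\gamma_1^\eta-\gamma_1^\varepsilon\|_{(m)}\le2\sqrt m\,\Big(\int_{-\infty}^1\|\Xi(r)\|_{(m)}^2\,dr\Big)^{1/2}. \tag{4.3}$$

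We write the difference of gradients as an integral of $\partial_w\nabla g_w$ over $w\in[\eta+V_r,\varepsilon+V_r]$. Direct differentiation shows that

$$|\partial_w\nabla g_w(x)|\le C\min\big\{w^{-3/2}g_{2w}(x),\ |x|\,w^{-2-d/2}\big\}. \tag{4.4}$$

Since $\zeta<2H$, for fixed $c>0$ and any $V\ge c_0y^{2H}$ we have

$$\int_V^{V+\varepsilon}w^{-1-c}\,dw\le CV^{-c}\min\{1,\varepsilon/V\}\le Cy^{-2Hc}(\tau/y)^\zeta . \tag{4.5}$$

Split $\Xi=\Xi_1+\Xi_2$ according to whether $s<r$ or $s>r$.

The term $\Xi_1(r)$ vanishes unless $0<r<1$. For $s<r<u$, put $v=u-r$. Then

$$\varphi_{s,u}(r)=c_Hv^{H-1/2},\qquad V_r=c_0v^{2H},\qquad A_r=\mathbb E[B(u)\mid\mathcal F_r]-B(s).$$

Let $M(w)=\sup_xL_1^w(x)$, which is nonincreasing in $w$. The conditional expectation above does not depend on $s$. Therefore, for $w\ge V_r$,

$$\int_0^rg_{2w}(A_r)\,ds\le M(2w)\le M(c_0v^{2H}).$$

By (4.1) we can choose $b$ with $\kappa+\zeta-1/2<b<1$. The first bound in (4.4), the estimate (4.5) with $c=1/2$, and Lemma A.1(c) give

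$$\begin{aligned}\|\Xi_1(r)\|_{(m)}&\le C\tau^\zeta\int_0^1v^{-1/2-\zeta}\,\|M(c_0v^{2H})\|_{(m)}\,dv\\&\le C\tau^\zeta\int_0^\infty v^{-1/2-\zeta-\kappa}\min\{1,(mv)^b\}\,dv\le C\tau^\zeta m^{\kappa+\zeta-1/2}.\end{aligned} \tag{4.6}$$

For $\Xi_2(r)$, put $v=s-r$ and $y=u-s$. Now $V_r\ge c_0y^{2H}$. The vector $A_r$ is centered Gaussian, so $\|A_r\|_{(m)}\le C\sqrt m\,\sigma$, where

$$\sigma^2=\int_v^\infty[\varphi(y+z)-\varphi(z)]^2\,dz\le y^{2H}.$$

If $y\le v$, the mean value theorem gives $|\varphi_{s,u}(r)|\le Cyv^{H-3/2}$ and $\sigma\le Cyv^{H-1}$. If $y>v$, then $|\varphi_{s,u}(r)|\le C(y^{H-1/2}+v^{H-1/2})$. By the second bound in (4.4) and by (4.5) with $c=1+d/2$,

$$\|\Xi_2(r)\|_{(m)}\le C\sqrt m\,\tau^\zeta\int_{\max\{0,-r\}}^{1-r}\int_0^1\Theta(v,y)\,dy\,dv,$$

where

$$\Theta(v,y)=\begin{cases}y^{2-\kappa-2H-\zeta}\,v^{2H-5/2},&y\le v,\\(y^{H-1/2}+v^{H-1/2})\,y^{-\kappa-H-\zeta},&y>v.\end{cases}$$

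We have $\kappa+2H+\zeta<3$. Hence the first expression integrates over $y\in(0,v)$ to $Cv^{1/2-\kappa-\zeta}$. The second integrates over $v\in(0,y)$ to $Cy^{1/2-\kappa-\zeta}$. By (4.1), both results are integrable at zero, so the double integral is bounded for $-1\le r\le1$. For $r<-1$ only the case $y\le v$ occurs, and the double integral is at most $C|r|^{2H-5/2}$. Thus

$$\|\Xi_2(r)\|_{(m)}\le C\sqrt m\,\tau^\zeta(1+|r|)^{2H-5/2}. \tag{4.7}$$

The right-hand side is square integrable in $r$, and $\sqrt m\le m^{\kappa+\zeta-1/2}$ because $\kappa\ge1$. Inserting (4.6) and (4.7) into (4.3) proves the lemma. □

By the semigroup property of $g_\varepsilon$, we have $2\gamma_n^{2\varepsilon}=I_n^\varepsilon-\mathbb EI_n^\varepsilon$. For fixed $\varepsilon$,

$$\mathbb EI_n^\varepsilon=\int_0^n\!\!\int_0^n\big[2\pi(2\varepsilon+|u-s|^{2H})\big]^{-d/2}\,ds\,du=o(n^2).$$

Taking $t=m=n$ in (4.2), we find that for all large $n$,

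$$\mathbb P\{|2\gamma_n-I_n^\varepsilon|\ge\delta n^2\}\le\mathbb P\{|\gamma_n-\gamma_n^{2\varepsilon}|\ge\delta n^2/4\}\le\big(C\varepsilon^{\zeta/(2H)}/\delta\big)^n.$$

This proves (1.14) under (1.3).

**5. Proof of (1.7) and (1.8).** Let $0<\delta<1$ and write $\pi_n=\mathbb P\{|Z_n-I_n^\varepsilon|\ge\delta n^p\}$. Then

$$\mathbb P\{I_n^\varepsilon\ge(1+\delta)n^p\}-\pi_n\le\mathbb P\{Z_n\ge n^p\}\le\mathbb P\{I_n^\varepsilon\ge(1-\delta)n^p\}+\pi_n .$$

By (1.5), the middle term equals $\mathbb P\{Z_1\ge n^\rho\}$. Apply (1.9) and (1.14), letting $n\to\infty$, then $\varepsilon\to0^+$, then $\delta\to0^+$. This gives $n^{-1}\log\mathbb P\{Z_1\ge n^\rho\}\to-K/p$. Since the tail is monotone,

$$\lim_{a\to\infty}a^{-1/\rho}\log\mathbb P\{Z_1\ge a\}=-K/p. \tag{5.1}$$

Under (1.2), this is (1.7). Under (1.3), replacing $a$ by $2a$ gives (1.8).

Since $I_n^\varepsilon\ge0$, we also have $\mathbb P\{Z_n\le-n^p\}\le\pi_n$ for every $\varepsilon$. Under (1.3), it follows that

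$$\lim_{a\to\infty}a^{-1/\kappa}\log\mathbb P\{\gamma_1\le-a\}=-\infty .$$

So (1.8) holds with $|\gamma_1|$ in place of $\gamma_1$. Corollary 1.5 follows by integrating the tails.

**6. Proof of (1.10) and (1.11).** Put $\phi(t)=t^{p-\rho}(\log|\log t|)^\rho$ and $\lambda_*=(p/K)^\rho$. We must show that $\limsup Z_t/\phi(t)=\lambda_*$ a.s., at zero and at infinity.

LEMMA 6.1. *The process $Z_t$ has a continuous version, and*

$$\limsup_{a\to\infty}a^{-1/\rho}\log\mathbb P\Big\{\max_{t\le1}Z_t\ge a\Big\}\le-K/p.$$

PROOF. Under (1.2), $Z_t$ is continuous and nondecreasing, so (5.1) applies. Assume (1.3) and let $0\le s<t\le1$. With $\varepsilon=\tau^{2H}$, we have the deterministic bound $|\gamma_t^\varepsilon-\gamma_s^\varepsilon|\le C(t-s)\tau^{-\kappa}$. Taking $\tau=(t-s)^{1/(\kappa+\zeta)}/m$ and using (4.2), we get

$$\|\gamma_t-\gamma_s\|_{(m)}\le C(t-s)^\chi m^\kappa,\qquad\chi=\frac\zeta{\kappa+\zeta}.$$

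Kolmogorov's criterion and scaling give a continuous version.

Let $O_j=\sup_{t\le1}|\gamma_t-\gamma_{2^{-j}\lfloor2^jt\rfloor}|$. For $m\ge2/\chi$, dyadic chaining gives

$$\|O_j\|_{(m)}\le Cm^\kappa\sum_{l>j}2^{l/m}2^{-l\chi}\le C2^{-j\chi/2}m^\kappa .$$

Take $m=\lceil a^{1/\kappa}\rceil$ and $0<\delta<1$. By (1.5), for large $a$,

$$\mathbb P\Big\{\max_{t\le1}Z_t\ge a\Big\}\le2^j\,\mathbb P\{Z_1\ge(1-\delta)a\}+\big(C2^{-j\chi/2}/\delta\big)^m.$$

Now use (5.1), and let $a\to\infty$, $j\to\infty$ and $\delta\to0^+$ in this order. □

Let $\lambda>\lambda_*$ and $\beta>1$. By Lemma 6.1 and self-similarity, the probabilities

$$\mathbb P\Big\{\max_{t\le\beta^k}Z_t\ge\lambda\phi(\beta^k)\Big\}$$

are summable over the integers $k$ with $|k|$ large. For $\beta^{k-1}\le t\le\beta^k$, we have $\phi(\beta^k)\le(\beta^{p-\rho}+o(1))\phi(t)$ as $|k|\to\infty$. The Borel–Cantelli lemma gives $\limsup Z_t/\phi(t)\le\lambda\beta^{p-\rho}$ a.s. at both ends. Letting $\lambda\downarrow\lambda_*$ and $\beta\downarrow1$ proves the upper bounds.

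For the lower bounds we split the spectrum of $B$ into independent bands, a device used by Monrad and Rootzén [13]. The assertion depends only on the law of $B$, so we may assume that

$$B(t)=c_H'\int_0^\infty\omega^{-H-1/2}\big[(1-\cos\omega t)\,dW_1(\omega)+\sin\omega t\,dW_2(\omega)\big],$$

where $W_1,W_2$ are independent Brownian motions.

For $k\ge2$, take $t_k=k^{2k}$ for the limit at infinity and $t_k=k^{-2k}$ for the limit at zero. In either case the bands $\{\omega:\ 1/k<\omega t_k<k\}$ are disjoint. Let $X_k$ be the part of the integral over the $k$th band, and put $\widetilde X_k=B-X_k$. The processes $X_k$ are independent. For $s,u\in[0,1]$,

$$\begin{aligned}&t_k^{-2H}\,\mathbb E|\widetilde X_k(t_ku)-\widetilde X_k(t_ks)|^2\\&\qquad\le C|u-s|^2\int_0^{1/k}\omega^{1-2H}\,d\omega+C|u-s|^H\int_k^\infty\omega^{-1-H}\,d\omega\le Ck^{-2c}|u-s|^H,\end{aligned}$$

where $2c=\min\{H,2-2H\}$. By Dudley's entropy bound and Gaussian concentration (see [11]),

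$$\mathbb P\Big\{\max_{t\le t_k}|\widetilde X_k(t)|\ge k^{-c/2}t_k^H\Big\}\le Ce^{-k^c/C}. \tag{6.1}$$

Let $n_k=2\lceil(\log k)/2\rceil$, so that $n_k\sim\log|\log t_k|$. For a continuous path $x$, put $x^{(k)}(s)=(n_k/t_k)^Hx(st_k/n_k)$ and

$$U_k(x)=\Big\|\frac1{n_k}\int_0^{n_k}g_\varepsilon(x^{(k)}(s)-\cdot)\,ds\Big\|_p^p .$$

The process $B^{(k)}$ is a fractional Brownian motion. Its functionals $n_k^{-p}I_{n_k}^\varepsilon$ and $n_k^{-p}Z_{n_k}$ are, respectively, $U_k(B)$ and

$$S_k=Z_{t_k}/(t_k^{p-\rho}n_k^\rho).$$

Fix $\lambda,\delta>0$ with $\lambda+3\delta<\lambda_*$. By (1.9) and (1.14), we can fix $\varepsilon$ so small that

$$\sum_k\mathbb P\{U_k(B)\ge\lambda+3\delta\}=\infty,\qquad\sum_k\mathbb P\{|S_k-U_k(B)|\ge\delta\}<\infty. \tag{6.2}$$

Moreover,

$$|U_k(B)-U_k(X_k)|\le p\,\|g_\varepsilon\|_p^{p-1}\|\nabla g_\varepsilon\|_p\,(n_k/t_k)^H\max_{t\le t_k}|\widetilde X_k(t)|.$$

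Since $n_k^Hk^{-c/2}\to0$, (6.1) implies that

$$\sum_k\mathbb P\{|U_k(B)-U_k(X_k)|\ge\delta\}<\infty. \tag{6.3}$$

By (6.2) and (6.3), the probabilities of the independent events $\{U_k(X_k)\ge\lambda+2\delta\}$ have an infinite sum. So infinitely many of these events occur a.s. Using the two convergent series, we conclude that $S_k\ge\lambda$ infinitely often a.s. Since $\lambda$ can be taken arbitrarily close to $\lambda_*$, Theorem 1.4 is proved.

## APPENDIX

The following estimates rest on the classical argument of local nondeterminism; compare [8, 10, 16]. Here $L_t^\varepsilon$ is built from a $d$-dimensional process $X$, which may be either $B$ or $R$.

LEMMA A.1. *The following bounds hold for all integers $m\ge1$ and all $t,\varepsilon,v>0$.*

(a) *If $q>1$ is real and $b=\kappa(1-1/q)<1$, then*

$$\|\mathbb E(L_t^\varepsilon)^{\otimes m}\|_q\le C^m(m!)^b\,t^{m(1-b)}.$$

(b) *If $\kappa<1$ and $q\ge2$ is an integer, then*

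$$\mathbb E\|L_t^\varepsilon\|_q^{qm}\le C^m(m!)^{\kappa(q-1)}\,t^{m(q-\kappa(q-1))}.$$

(c) *If $\kappa\ge1$, $0<b<1$ and $M(\varepsilon)=\sup_xL_1^\varepsilon(x)$, then*

$$\|M(v^{2H})\|_{(m)}\le Cv^{-\kappa}\min\{1,(mv)^b\}.$$

PROOF. The determinant of a Gaussian covariance matrix is the product of the successive conditional variances. By (2.2), for $0=s_0<s_1<\cdots<s_m$, the density of $(X(s_1),\dots,X(s_m))$ is therefore at most $C^m\prod_j(s_j-s_{j-1})^{-\kappa}$. Since its integral is one, its $L^q$ norm is at most $C^m\prod_j(s_j-s_{j-1})^{-b}$ with $b=\kappa(1-1/q)$. Convolution with $g_\varepsilon^{\otimes m}$ does not increase this norm. Part (a) now follows from Minkowski's inequality and the Dirichlet integral

$$\begin{aligned}m!\int_{0<s_1<\cdots<s_m<t}\prod_{j=1}^m(s_j-s_{j-1})^{-b}\,ds&=\frac{m!\,\Gamma(1-b)^m\,t^{m(1-b)}}{\Gamma(1+m(1-b))}\\&\le C^m(m!)^b\,t^{m(1-b)}.\end{aligned} \tag{A.1}$$

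Next let $0<b'<1$ with $b'\le\kappa$, and let $0<s_0<\cdots<s_m<1$. Put $\xi_j=X(s_j)+\sqrt\varepsilon N_j$, where the $N_j$ are independent standard Gaussian vectors, independent of $X$. Then $\mathbb E\int\prod_{j=0}^mg_\varepsilon(X(s_j)-x)\,dx$ is the density of $(\xi_j-\xi_{j-1})_{1\le j\le m}$ at zero. By (2.2), it is at most

$$\prod_{j=1}^m\big[\varepsilon+c_0(s_j-s_{j-1})^{2H}\big]^{-d/2}\le C^m\varepsilon^{-m(\kappa-b')/(2H)}\prod_{j=1}^m(s_j-s_{j-1})^{-b'}.$$

Integrating by (A.1), we obtain

$$\mathbb E\int_{\mathbb R^d}[L_1^\varepsilon(x)]^{m+1}\,dx\le C^m(m!)^{b'}\varepsilon^{-m(\kappa-b')/(2H)}. \tag{A.2}$$

Since $L_1^\varepsilon$ is a probability density, Jensen's inequality gives

$$\|L_1^\varepsilon\|_q^{qm}\le\int_{\mathbb R^d}[L_1^\varepsilon(x)]^{(q-1)m+1}\,dx.$$

Part (b) follows from (A.2) with $b'=\kappa$ and from self-similarity.

For (c), put $\varepsilon=v^{2H}$. We always have $M(\varepsilon)\le g_\varepsilon(0)\le Cv^{-\kappa}$, so assume $mv<1$. Fix $b'\in(b,1)$. Since $L_1^\varepsilon=g_{\varepsilon/2}*L_1^{\varepsilon/2}$, Jensen's inequality and (A.2) give

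$$\mathbb EM(\varepsilon)^{m+1}\le g_{\varepsilon/2}(0)\,\mathbb E\int_{\mathbb R^d}[L_1^{\varepsilon/2}(x)]^{m+1}\,dx\le(Cv^{-\kappa})^{m+1}(mv)^{mb'}.$$

This proves (c) for $m\ge m_0$, where $m_0$ is chosen so that $b'm_0/(m_0+1)\ge b$. For smaller $m$, use $\|\cdot\|_{(m)}\le\|\cdot\|_{(m_0)}$ and enlarge $C$. □
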